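# Matrices and finitely presented modules over Bézout domains: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hägg and Mörtberg recently showed that a matrix over a Bézout domain need not have a Smith normal form. We determine what replaces it. Over any Bézout domain $R$, a matrix is classified up to equivalence by its invariant factors $d_1,\dots,d_r$ and one class in each Picard group $\operatorname{Pic}(R/(d_{i+1}/d_i))$. These classes can be prescribed freely. More generally, we classify the finitely presented modules over every commutative Hermite ring. We also construct, in every characteristic, Bézout domains of Krull dimension two that are not elementary divisor domains. This answers a problem of Fuchs and Salce in the smallest possible dimension. In dimension two every finitely presented module is still a direct sum of two-generated modules. In dimension three, indecomposable modules can require arbitrarily many generators.

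## 1. Introduction

Rings are commutative with identity. A ring is *Bézout* if its finitely generated ideals are principal. A ring $B$ is *Hermite*, in Kaplansky's sense, if any $a,b\in B$ can be written as $a=gu$, $b=gv$ with $uB+vB=B$. Bézout domains are Hermite, Hermite rings are Bézout, and quotients of Hermite rings are Hermite.

Matrices $A,A'$ are *equivalent* if $A'=UAV$ with $U,V$ invertible. A ring is an *elementary divisor ring* if every matrix is equivalent to a Smith form, that is, a diagonal matrix in which each diagonal entry divides the next.

### Previous results

Helmer [He] asked in 1943 whether every Bézout domain is an elementary divisor ring. Shchedryk's monograph [Sh] develops the arithmetic of matrices over elementary divisor domains and singles out this question in its preface. The best previous results are the following.

* Smith forms exist over adequate Bézout domains [He], over Bézout domains of stable range 1.5 [Sh, Theorem 2.1], and over Bézout domains of Krull dimension at most one (Kaplansky; see [CPV, §1]).
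* A ring is an elementary divisor ring exactly when all its finitely presented modules are direct sums of cyclic modules [Ka, LLS].
* A Hermite ring $B$ is an elementary divisor ring exactly when, for every $a\in B$, all two-generated invertible $B/aB$-modules are free. This criterion of Călugăreanu, Pop and Vasiu [CPV] refines one of Wiegand and Wiegand [WW].
* Gillman and Henriksen [GH] gave a Hermite ring with zero divisors that is not an elementary divisor ring.
* In September 2026, Hägg and Mörtberg [HM] answered Helmer's question negatively. They constructed a Bézout domain containing $\mathbb Q$ over which a $2\times2$ matrix has no Smith form. Their obstruction is a Möbius bundle on a space of real points, and their theorem gives no bound on the Krull dimension.

These results concern the existence of diagonal forms. They leave open the classification of matrices and modules when diagonal forms do not exist.

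They also leave open the problem of Fuchs and Salce [FS, Chapter III, Problem 5]: is a Bézout domain of finite Krull dimension an elementary divisor domain? An affirmative argument for dimension two has been proposed. It is noted to be incomplete in [CPV, §1], where that case is recorded as open.

We solve both problems.

### The classification

Let $A$ be a matrix of rank $r$ over a Bézout domain $R$. Let $\Delta_i$ be a gcd of its $i\times i$ minors, with $\Delta_0=1$. The *invariant factors* $d_i=\Delta_i/\Delta_{i-1}$ are defined up to units and satisfy $d_1\mid\cdots\mid d_r$. For $1\le i<r$, put $e_i=d_{i+1}/d_i$.

Modulo $e_i$, the column module of the matrix $\Delta_i^{-1}\bigwedge^iA$ is invertible (see §5). Denote its class by
$$\ell_i(A)\in\operatorname{Pic}(R/e_iR).$$

**Theorem A.** *Let $R$ be a Bézout domain. Fix nonzero elements $d_1\mid\cdots\mid d_r$ and integers $m,n\ge r$. Then $A\mapsto(\ell_1(A),\dots,\ell_{r-1}(A))$ induces a bijection*
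$$\frac{\{m\times n\text{ matrices of rank }r\text{ with invariant factors }d_1,\dots,d_r\}}{\text{equivalence}}\ \longrightarrow\ \prod_{i=1}^{r-1}\operatorname{Pic}(R/e_iR).$$
*In particular, $A$ has a Smith form if and only if every $\ell_i(A)$ is trivial.*

Theorem A comes from a module classification that allows zero divisors. Let $B$ be a Hermite ring, and let $d_1\mid\cdots\mid d_n$ in $B$, with units and zeros allowed. A finitely presented module $M$ has *type* $(d_1,\dots,d_n)$ if
$$M_{\mathfrak p}\cong\bigoplus_{i=1}^n B_{\mathfrak p}/d_iB_{\mathfrak p}\quad\text{for every prime }\mathfrak p.$$
Every finitely presented module has a type (Lemma 2.1). Put $d_0=1$. For $0\le i<n$, define
$$B_i=B/(d_{i+1}B:d_i),\qquad W_i(M)=d_iM/d_{i+1}M.$$
The *layer* $W_i(M)$ is projective of rank $n-i$ over $B_i$. Let $\lambda_i(M)\in\operatorname{Pic}B_i$ be the class of its determinant.

**Theorem B.** *For every Hermite ring $B$, the map $M\mapsto(\lambda_0(M),\dots,\lambda_{n-1}(M))$ is a bijection from the isomorphism classes of finitely presented modules of type $(d_1,\dots,d_n)$ onto $\prod_{i=0}^{n-1}\operatorname{Pic}B_i$.*

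*Such a module is always generated by $n+1$ elements. It is generated by $n$ elements if and only if $\lambda_0(M)$ is trivial.*

**Corollary C.** *Let $R$ be a Bézout domain and $A$ a matrix of rank $r\ge1$ over $R$.*

1. *Matrices of the same size with isomorphic cokernels are equivalent.*
2. *The block sum $A\oplus A^T$ always has a Smith form. If $A$ is square, it is equivalent to $A^T$ if and only if $\ell_i(A)^2=1$ for all $i$.*
3. *There is a diagonal matrix $D$ of size $r-1$ such that $A\oplus D$ has a Smith form.*
4. *$R$ is an elementary divisor domain if and only if $M\oplus C\cong M'\oplus C$ implies $M\cong M'$ for all finitely presented modules $M,M',C$.*

### Krull dimension

In dimension at most one, the invariants $\ell_i$ all vanish. The next theorem describes what happens in higher dimension.

**Theorem D.**

1. *Over a Bézout domain of dimension at most two, every finitely presented module is a direct sum of two-generated modules.*
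2. *Every countable field $k$ is contained in a countable Bézout domain $R$ of dimension two that is not an elementary divisor domain.*
3. *If $k$ is not algebraic over a finite field, $R$ can be chosen with two further properties. Some $2\times2$ matrix is not equivalent to its transpose. For every $n$, some nonsingular $n\times n$ matrix is not equivalent to a block sum of smaller square matrices.*
4. *In every characteristic there is a Bézout domain of dimension three that has, for every $n\ge1$, an indecomposable finitely presented module requiring exactly $n$ generators.*

The examples come from an embedding theorem. Say that a nonzero element $d$ of a regular Noetherian domain $S$ has *normal crossings* if, in every local ring of $S$, it is a unit times a monomial in some regular system of parameters.

**Theorem E.** *Every countable regular Noetherian factorial domain $S$ is contained in a countable Bézout domain $R$ of dimension at most two such that*
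$$\operatorname{Pic}(S/dS)\longrightarrow\operatorname{Pic}(R/dR)$$
*is injective for every $d\in S$ with normal crossings.*

### Methods

The classification starts from the observation that projective modules over a Hermite ring become free on a finite *closed* cover of the spectrum. We then use patching along closed subschemes, in the spirit of Milnor [Mi].

For Theorem E, the idea of iterating extended Rees algebras and Jouanolou's device [Jo] comes from [HM]. Adjoining variables to eliminate primes of large height goes back to Claborn [Cl]. We replace the real obstruction of [HM] by an algebraic one, and we reduce the dimension to two after each step. Ordinary point blowups then suffice, in any characteristic.

## 2. Lifting over Hermite rings

In §§2–4, $B$ is a Hermite ring. Projective modules are finitely generated. Over the zero ring, the zero module is regarded as free of every rank.

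**Lemma 2.1.** *If a finitely presented module $M$ is locally generated by $n$ elements, it has a type $(d_1,\dots,d_n)$. For any such type,*
$$d_iB=\operatorname{Ann}\textstyle\bigwedge^{n-i+1}M,$$
*and $W_i(M)$ is projective of rank $n-i$ over $B_i$.*

*Proof.* The ideals of $B_{\mathfrak p}$ are totally ordered. Gaussian elimination therefore gives $M_{\mathfrak p}\cong\bigoplus_{i=1}^nB_{\mathfrak p}/c_iB_{\mathfrak p}$ with $c_1\mid\cdots\mid c_n$. The isomorphism and the divisibilities extend to some $B_f$ with $f\notin\mathfrak p$. Over $B_f$, the annihilator of $\bigwedge^{n-i+1}M_f$ is $c_iB_f$.

Thus $\operatorname{Ann}\bigwedge^{n-i+1}M$ is finitely generated on a finite open cover. It is therefore finitely generated, hence principal. This gives the type and the formula.

On an open cover, $M$ is isomorphic to $\bigoplus_jB/d_jB$. The $i$th layer of that module is $(d_iB/d_{i+1}B)^{n-i}\cong B_i^{\,n-i}$. ∎

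The next lemma is standard.

**Lemma 2.2.**

1. *If $r<n$, every surjective $r\times n$ matrix over $B$ forms the first $r$ rows of a matrix in $\mathrm{SL}_n(B)$.*
2. *The map $\mathrm{SL}_n(B)\to\mathrm{SL}_n(B/I)$ is onto for every ideal $I$.*

*Proof.* By the Hermite property, right multiplication by $\mathrm{SL}_2(B)$ takes any row $(a,b)$ to a row $(g,0)$. Hence right multiplication by $\mathrm{SL}_n(B)$ takes any matrix with $n$ columns to lower triangular form.

In (1), this form is $(T\ \ 0)$ with $T$ invertible. It is the top of $\operatorname{diag}(T,(\det T)^{-1},1,\dots,1)$.

For (2), lift a given element of $\mathrm{SL}_n(B/I)$ to a matrix $G$. Choose $U\in\mathrm{SL}_n(B)$ with $GU$ triangular. Modulo $I$, the matrix $GU$ is triangular of determinant one. It is therefore a product of elementary matrices, and these lift. ∎

**Lemma 2.3 (closed covers).** *Given finitely many projective $B$-modules of constant rank, there are ideals $J_1,\dots,J_N$ with $\bigcap J_j=0$ such that all the modules become free over every $B/J_j$.*

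*Proof.* By successive refinement, it suffices to treat one module $P$. We use induction on its rank, the case of rank zero being trivial.

For $x\in P$, put $o(x)=\{\xi(x):\xi\in P^*\}$. This ideal is finitely generated, and $x\in o(x)P$ by the dual basis lemma. Let $x_1,\dots,x_N$ generate $P$. Write $o(x_j)=g_jB$ and $x_j=g_jy_j$, and put $J_j=\operatorname{Ann}(g_j)$.

From $g_j\,o(y_j)=g_jB$ we obtain $o(y_j)+J_j=B$. Thus $y_j$ generates a free direct summand of rank one in $P/J_jP$. Since $P$ has positive rank, $\sum g_jB=B$, so $\bigcap J_j=0$. Now apply induction to the complementary summands over the rings $B/J_j$. ∎

For $a\in B$ and an endomorphism $X$ of a projective module of rank $n$, put
$$f_a(X)=\sum_{j=1}^n a^{j-1}\operatorname{tr}\textstyle\bigwedge^jX.$$
Then $\det(1+aX)=1+af_a(X)$.

Let $P,P'$ be projective of rank $n\ge1$, and let $W$ be projective of rank $r<n$. We consider three problems. Each has its unknown in a projective module $H$.

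* **(P1)** Given an isomorphism $\delta:\det P\to\det P'$, find $\varphi\in H=\operatorname{Hom}(P,P')$ with $\det\varphi=\delta$.
* **(P2)** Find a surjection in $H=\operatorname{Hom}(P,W)$.
* **(P3)** Given $a\in B$ and $\rho,\sigma:P\to W$ such that $\rho$ and $\rho+a\sigma$ are surjective, find $X\in H=\operatorname{End}P$ with $\rho X=\sigma$ and $f_a(X)=0$.

An element of $H$ is a *solution modulo $I$* if it solves the problem after base change to $B/I$.

**Lemma 2.4.** *In each problem, every solution modulo an ideal $I$ is congruent modulo $IH$ to a solution over $B$. In particular, taking $I=B$, a solution exists.*

*Proof.* **Reduction to free modules.** A solution modulo both $I$ and $J$ is a solution modulo $I\cap J$. For the equations, this follows from $IN\cap JN=(I\cap J)N$ for projective $N$. For surjectivity, a cokernel $C$ with $IC=JC=C$ satisfies $(I\cap J)C=C$.

Suppose the lemma holds for the problem over $B/J$, and let $x$ be a solution modulo $I$. Then there is a solution $y$ modulo $J$ with $y-x\in(I+J)H$. Write $y-x=u+v$ with $u\in IH$ and $v\in JH$. The element
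$$x+u=y-v$$
is a solution modulo $I\cap J$ and is congruent to $x$ modulo $IH$.

Apply this successively with the ideals $J_1,\dots,J_N$ of Lemma 2.3. We may therefore assume that $P,P',W$ are free.

**The free case.** For (P1), choose bases in which $\delta=1$ and use Lemma 2.2(2). For (P2), complete the given matrix over $B/I$ to an element of $\mathrm{SL}_n(B/I)$, and lift that element.

For (P3), choose a basis in which $\rho=(1_r\ \ 0)$. Let $X_0$ be a solution modulo $I$. Changing it modulo $I$, we may assume that its first $r$ rows equal $\sigma$. Choose $h\in\mathrm{SL}_n(B)$ with first $r$ rows $\rho+a\sigma$. Then
$$(1+aX_0)h^{-1}=\begin{pmatrix}1_r&0\\ C&D\end{pmatrix},\qquad \det D=1+af_a(X_0)\equiv1\pmod{aI}.$$
Apply Lemma 2.2(2) to the ideal $aI$. It gives a matrix $Z$ with entries in $I$ such that $\det(D+aZ)=1$. Put
$$X_1=X_0+\begin{pmatrix}0&0\\0&Z\end{pmatrix}h.$$
Then $X_1\equiv X_0\pmod I$, $\rho X_1=\sigma$, and $\det(1+aX_1)=1$. Consequently $c=f_a(X_1)$ lies in $I$ and satisfies $ac=0$.

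Subtract $c$ from the $(n,n)$ entry of $X_1$. This leaves the first $r$ rows unchanged and decreases the trace by $c$. It does not change the other terms of $f_a$, because $ac=0$. The resulting matrix is the required solution. ∎

## 3. Surjections with one spare generator

**Proposition 3.1.** *Let $J$ be an ideal of $B$. Let $Q$ be a finitely presented $B/J$-module that is locally generated by $n-1$ elements, where $n\ge1$. Let $P,P'$ be projective $B$-modules of rank $n$.*

1. *There is a surjection $P\to Q$.*
2. *Suppose $\det P\cong\det P'$. For any surjections $\pi:P\to Q$ and $\pi':P'\to Q$, there is an isomorphism $\psi:P\to P'$ with $\pi'\psi=\pi$.*

*Proof.* In (2), problem (P1) gives $P\cong P'$. It is therefore enough to prove that $\mathrm{SL}(P)$ acts transitively on the surjections $P\to Q$. The map $\mathrm{SL}(P)\to\mathrm{SL}(P/JP)$ is onto, again by (P1). Thus we may assume $J=0$ in both parts.

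Let $Q$ have type $(c_1,\dots,c_{n-1})$. Put $c_0=1$ and $Q_k=Q/c_kQ$, so that $Q_0=0$ and $Q_{n-1}=Q$. We pass from $Q_k$ to $Q_{k+1}$. Write
$$a=c_k,\qquad C=B/(c_{k+1}B:c_k),\qquad W=aQ_{k+1}=\ker(Q_{k+1}\to Q_k).$$
By Lemma 2.1, $W$ is projective over $C$ of rank $n-1-k<n$. A map $\pi:P\to Q_{k+1}$ is onto if and only if its reduction to $Q_k$ and the map $a\pi:P\to W$ are both onto.

(1) Lift a surjection $P\to Q_k$ to a map $\pi:P\to Q_{k+1}$, and put $\rho=a\pi:P\to W$. Multiplying $\pi(P)+W=Q_{k+1}$ by $a$ gives $\rho(P)+aW=W$.

By (P2) over $C$, with the ideal $aC$, there is $\sigma:P\to W$ such that $\rho+a\sigma$ is onto. Then $\pi+\sigma$ maps onto $Q_{k+1}$.

(2) Suppose that the two surjections agree in $Q_k$. Use $\pi,\pi'$ also for their reductions to $Q_{k+1}$. The maps $\sigma=\pi'-\pi$ and $\rho=a\pi$ take values in $W$. Both $\rho$ and $\rho+a\sigma=a\pi'$ are onto.

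By (P3) over $C$, there is $\bar X\in\operatorname{End}(P\otimes C)$ with $\rho\bar X=\sigma$ and $f_a(\bar X)=0$. By (P3) over $B$, now with the zero module in place of $W$, it lifts to $X\in\operatorname{End}P$ with $f_a(X)=0$. Hence $g=1+aX$ belongs to $\mathrm{SL}(P)$, and
$$\pi g=\pi+\rho X=\pi+\sigma=\pi'\quad\text{in }Q_{k+1}.$$
Replace the original surjection $\pi$ by $\pi g$ and continue. ∎

## 4. Proof of Theorem B

We use induction on $n$, simultaneously for all Hermite rings. The case $n=0$ is trivial. For $n\ge1$, put
$$d=d_1,\qquad B'=B/\operatorname{Ann}(d),$$
and write $d_j=dc_j$ with $c_1=1$.

If $M$ has type $(d_1,\dots,d_n)$, then on an open cover
$$dM\cong\bigoplus_j dB/d_jB\cong\bigoplus_jB'/c_jB'.$$
Thus $dM$ is a finitely presented $B'$-module of type $(c_2,\dots,c_n)$. Its layers are $W_1(M),\dots,W_{n-1}(M)$, over the same rings $B_1,\dots,B_{n-1}$.

### Injectivity

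Suppose that $M$ and $M'$ have the same type and the same classes. By induction there is an isomorphism $\theta:dM\to dM'$.

We first extend $\theta$ to a homomorphism $\varphi:M\to M'$. It suffices to check locally that
$$\operatorname{Hom}(M,M')\to\operatorname{Hom}(dM,dM')$$
is onto. Indeed, both sides commute with localization, by finite presentation over $B$ and over $B'$ respectively.

Locally, both modules are diagonal. A homomorphism $dB/d_jB\to dB/d_lB$ sends $d$ to $bd$ for some $b$ with $bd_j\in d_lB$. Multiplication by $b$ extends it to $B/d_jB\to B/d_lB$. So $\varphi$ exists.

Put $P=M/dM$, $P'=M'/dM'$ and $\bar Q=dM'/d^2M'$. There are surjections
$$\pi:P\to\bar Q,\quad x\mapsto\theta(dx),\qquad\qquad \pi':P'\to\bar Q,\quad x\mapsto dx.$$
The module $\bar Q$ is finitely presented over $B'/dB'$ and is locally generated by $n-1$ elements. Moreover, $\det P\cong\det P'$. Proposition 3.1, applied over $B/dB$, gives an isomorphism $\psi:P\to P'$ with $\pi'\psi=\pi$.

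The reduction $\bar\varphi:P\to P'$ of $\varphi$ also satisfies $\pi'\bar\varphi=\pi$. Hence $\psi-\bar\varphi$ takes values in $\ker\pi'$. This kernel is the image in $P'$ of
$$M'[d]=\{x\in M':dx=0\}.$$
Since $P$ is projective over $B/dB$, the map $\psi-\bar\varphi$ lifts to $\eta:P\to M'[d]$.

Add the composite $M\to P\xrightarrow{\eta}M'$ to $\varphi$. The resulting map restricts to $\theta$ on $dM$ and induces $\psi$ on $M/dM$. It is therefore an isomorphism.

### Surjectivity

Let $\lambda_0,\dots,\lambda_{n-1}$ be given. By induction, choose a $B'$-module $Q$ of type $(c_2,\dots,c_n)$ with classes $\lambda_1,\dots,\lambda_{n-1}$. Choose a projective $B/dB$-module $P$ of rank $n$ with determinant $\lambda_0$.

Proposition 3.1 gives a surjection $P\to Q/dQ$. The fibre product $P\times_{Q/dQ}Q$ is finitely generated. Hence there is a finite free $B$-module $F$ with surjections $F\to P$ and $F\to Q$ that agree in $Q/dQ$.

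Let $N=\ker(F\to Q)$. It contains $\operatorname{Ann}(d)F$ and is finitely generated modulo that submodule. Thus $dN$ is finitely generated. The module $\widetilde M=F/dN$ is finitely presented, and
$$\widetilde M/d\widetilde M=F/dF,\qquad d\widetilde M\cong F/N=Q.$$

The kernel $K$ of $F/dF\to P$ is a direct summand of $F/dF$, so it is projective over $B/dB$. It lies in the image of $N/dN$, because it maps to zero in $Q/dQ$. Its inclusion into $F/dF$ therefore lifts to
$$s:K\to N/dN\subset\widetilde M.$$
The composite of $\widetilde M\to F/dF$ with a projection onto $K$ is a retraction of $s$. Thus $\widetilde M=s(K)\oplus M$, where $M$ is finitely presented. Since $dK=0$,
$$M/dM\cong P,\qquad dM\cong Q.$$

It remains to check the type of $M$. We may assume that $B$ is local. If $d$ is a unit, then $M\cong Q\cong\bigoplus B/d_jB$.

Otherwise, write $M\cong\bigoplus B/b_jB$ with nonunits $b_1\mid b_2\mid\cdots$. Since $M/dM$ is free of rank $n$ over $B/dB$, there are exactly $n$ summands, and $d\mid b_j$ for all $j$. The isomorphism $dM\cong Q$ reads
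$$\bigoplus_{j=1}^nB/(b_jB:d)\cong\bigoplus_{j=1}^nB/(d_jB:d).$$
Comparing annihilators of exterior powers gives $(b_jB:d)=(d_jB:d)$. Multiplying by $d$ gives $b_jB=d_jB$.

Thus $M$ has the required type. It has the required classes by construction.

### Generators

Proposition 3.1(1), applied with $n+1$ in place of $n$, gives a surjection $B^{n+1}\to M$.

If $M$ has $n$ generators, then the rank $n$ projective module $M/dM$ is free, so $\lambda_0(M)=1$. Conversely, suppose $\lambda_0(M)=1$. In the construction above we may take $Q=dM$, $F=B^n$ and $P=F/dF$, with $F\to Q$ supplied by Proposition 3.1(1). Then $K=0$, and injectivity gives $M\cong B^n/dN$. ∎

## 5. Matrices

Let $R$ be a Bézout domain. Finitely generated torsion-free $R$-modules are free. Hence a matrix $A$ of rank $r$ is equivalent to $\left(\begin{smallmatrix}A_0&0\\0&0\end{smallmatrix}\right)$ with $A_0$ nonsingular of size $r$.

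Over each localization $R_{\mathfrak p}$, the matrix $A_0$ is equivalent to $\operatorname{diag}(d_1,\dots,d_r)$. Thus $T=\operatorname{coker}A_0$ has type $(d_1,\dots,d_r)$. It has $r$ generators, so $\lambda_0(T)=1$.

Put $F=R^r$. For $1\le i<r$, define
$$V_i=\ker\bigl(F/e_iF\longrightarrow W_i(T),\ x\mapsto d_ix\bigr).\tag{1}$$
The map is onto, so $V_i$ is a direct summand of rank $i$.

The submodule $\bigwedge^iV_i$ of $\bigwedge^i(F/e_iF)$ equals the column module of $\Delta_i^{-1}\bigwedge^iA_0$. To see this, localize and diagonalize $A_0$. Both submodules are then generated by the exterior product of the first $i$ basis vectors. The column module is therefore an invertible direct summand, and
$$\ell_i(A)=[\det V_i]=\lambda_i(T)^{-1}.\tag{2}$$
By definition, $\ell_i$ is unchanged by equivalence and by multiplication of the matrix by a nonzero scalar.

### Proof of Theorem A

Suppose that $A$ and $A'$ have the same invariants. We may assume that they are nonsingular of size $r\ge1$. After dividing by $d_1$, we may also assume $d_1=1$.

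By (2) and Theorem B, their cokernels are isomorphic. These cokernels are locally generated by $r-1$ elements. Proposition 3.1(2) therefore gives $U\in\mathrm{GL}_r(R)$ with $UA R^r=A'R^r$. Then $(UA)^{-1}A'\in\mathrm{GL}_r(R)$, so $A$ and $A'$ are equivalent.

Conversely, let classes $\ell_i$ be given. Theorem B gives a module $T$ of type $(d_1,\dots,d_r)$ with $\lambda_0=1$ and $\lambda_i=\ell_i^{-1}$. It also gives a surjection $R^r\to T$. The kernel is finitely generated and torsion-free of rank $r$, hence free. Its inclusion matrix, bordered by zeros, has the prescribed invariants. ∎

### Proof of Corollary C

(1) Given the size of $A$, its cokernel determines $r$ and the torsion module $T$. By (2), it determines all the invariants.

(2) If the image of a map of finite free modules is an invertible direct summand $L$, then the image of the transpose is isomorphic to $L^*$. Hence $\ell_i(A^T)=\ell_i(A)^{-1}$. This proves the criterion for equivalence with the transpose.

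Put $T'=\operatorname{coker}A_0^T$. The module $T\oplus T'$ has type $(d_1,d_1,\dots,d_r,d_r)$. Apart from layers over the zero ring, its layers are $W_i(T)\oplus W_i(T')$. Their determinants are trivial, so $A\oplus A^T$ has a Smith form.

(3) By Theorem A and (2), the class $\lambda_i(T)$ is represented by the cokernel of a $2\times2$ matrix with invariant factors $1,e_i$. Make this matrix triangular:
$$\begin{pmatrix}a_i&b_i\\0&c_i\end{pmatrix},\qquad a_ic_i=e_i,\qquad (a_i,b_i,c_i)=R.$$
Modulo $a_i$, the cokernel is that of a unimodular column of length two, so it is free. Modulo $c_i$, the first row is unimodular and the second is zero, so the cokernel is again free.

Put $D=\operatorname{diag}(d_1a_1,\dots,d_{r-1}a_{r-1})$ and $C=\operatorname{coker}D$. Then $T\oplus C$ has type
$$(d_1,\ d_1a_1,\ d_2,\ d_2a_2,\ \dots,\ d_r).$$
The contributions of $C$ to its layers are free. Those of $T$ are the free module $W_0(T)$ and the modules
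$$W_i(T)/a_iW_i(T),\qquad a_iW_i(T)\cong W_i(T)/c_iW_i(T).$$
All of these have trivial determinant. Thus $A\oplus D$ has a Smith form, and
$$T\oplus C\cong\Bigl(\bigoplus_iR/d_iR\Bigr)\oplus C.\tag{3}$$

(4) If cancellation holds, then (3) gives $T\cong\bigoplus R/d_iR$. So $A$ has a Smith form by part (1).

Conversely, suppose $M\oplus C\cong M'\oplus C$. Uniqueness of invariant factors over each $R_{\mathfrak p}$ shows that $M$ and $M'$ have a common type. Over an elementary divisor domain, the type determines the module. ∎

## 6. Proof of Theorem E

Call a ring *admissible* if it is a countable regular Noetherian factorial domain. Call an inclusion $S\subset S'$ of admissible rings *good* if, for every $d\in S$ with normal crossings,

* $d$ has normal crossings in $S'$, and
* $\operatorname{Pic}(S/dS)\to\operatorname{Pic}(S'/dS')$ is injective.

Composites of good inclusions are good. Smooth morphisms preserve normal crossings. Nilpotents do not affect the Picard group of a ring, so injectivity need only be checked for squarefree $d$.

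We use Nagata's criterion: a Noetherian domain is factorial if it becomes factorial after some prime elements are inverted.

### 6.1. Jouanolou's device

Let $S$ be admissible, and let $u_1,\dots,u_s\in S$ be nonzero, with $s\ge1$. Put
$$J(S;u)=S[X_1,\dots,X_s]\big/\bigl(\textstyle\sum u_iX_i-1\bigr),\qquad U=\bigcup_iD(u_i)\subset\operatorname{Spec}S.$$
The ring $J=J(S;u)$ becomes a polynomial ring over $S[1/u_i]$ when $u_i$ is inverted. Thus $\operatorname{Spec}J\to U$ is a Zariski-locally trivial bundle of affine spaces. We need three consequences.

**(J1)** *A prime $\mathfrak q\in U$ extends to a prime of $J$ of the same height. Every other prime extends to the unit ideal.*

For $\mathfrak q\in U$, the scheme $\operatorname{Spec}(J/\mathfrak qJ)$ is covered by integral open sets that meet pairwise, so it is integral. Equality of heights follows from flatness. The second assertion is clear.

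**(J2)** *The ring $J$ is admissible and contains $S$.*

It is smooth over $S$, and it is a domain containing $S$ by (J1). Each prime factor of $u_1$ stays prime or becomes a unit, and $J[1/u_1]$ is factorial. Apply Nagata's criterion.

**(J3)** *Let $Z\subset U$ be a reduced closed subscheme. A line bundle on $Z$ is trivial if its pullback to $Z\times_U\operatorname{Spec}J$ is trivial.*

Locally on $Z$, a generator of the pullback is a unit in a polynomial ring over a reduced ring. It therefore comes from a unique local generator on $Z$. These local generators glue.

### 6.2. Reducing the dimension to two

**Lemma 6.1.** *Every admissible $S$ has a good flat extension $S^\flat$ of dimension at most two, in which every prime of $S$ of height at most two extends to a prime of the same height.*

*Proof.* Let $\mathfrak q=(u_1,\dots,u_s)$ be a prime of height at least three. We first show that $S\subset J(S;u)$ is good.

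Let $d$ be squarefree, and let $L$ be a line bundle on the reduced scheme $D=\operatorname{Spec}(S/dS)$ that becomes trivial over $J/dJ$. By (J3), $L$ is trivial on $D\setminus V(\mathfrak q)$. The scheme $D$ is Cohen–Macaulay, so it has depth at least two at every point of $D\cap V(\mathfrak q)$. Sections of line bundles therefore extend uniquely across that set. Extending the trivialization and its inverse shows that $L$ is trivial.

A countable Noetherian ring has countably many ideals. By (J1) and a diagonal enumeration, we can form a chain
$$S=S_0\subset S_1\subset S_2\subset\cdots$$
of such extensions, or identities, in which every prime of height at least three at any stage generates the unit ideal at a later stage. Let $S^\flat$ be the union. It is flat over every $S_j$.

By (J1), a prime of height at most two in $S_j$ extends to a prime of the same height at every later stage.

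Let $\mathfrak Q$ be a prime of $S^\flat$, and put $\mathfrak q_j=\mathfrak Q\cap S_j$. Each $\mathfrak q_j$ has height at most two. Since $\mathfrak q_jS_{j+1}\subset\mathfrak q_{j+1}$, these heights are nondecreasing and eventually constant. From then on the inclusions are equalities. Thus $\mathfrak Q=\mathfrak q_jS^\flat$ for large $j$.

In particular, every prime of $S^\flat$ is finitely generated. By Cohen's theorem, $S^\flat$ is Noetherian. Flatness now shows that primes extended from a finite stage keep their heights.

For large $j$, a regular system of parameters at $\mathfrak q_j$ is therefore one at $\mathfrak Q$. So $S^\flat$ is regular, and normal crossings are preserved. Its primes have height at most two, and its height-one primes are principal. Hence it is factorial.

Finally, a trivialization of a line bundle over $S^\flat/dS^\flat$ is defined at a finite stage. So $S\subset S^\flat$ is good. ∎

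### 6.3. Principalization

**Lemma 6.2.** *Let $S$ be admissible of dimension at most two, and let $I$ be an ideal. There is a good extension $S'$ of dimension at most two in which $IS'$ is principal.*

*Proof.* We may assume $I\ne0$. After removing a common factor, we may assume that every prime containing $I$ has height two. Then $S/I$ has finite length, and we use induction on that length. If it is zero, there is nothing to prove. Otherwise choose a maximal ideal $\mathfrak m\supset I$, with residue field $\kappa$.

**Construction.** Let $a_1,\dots,a_s$ be nonzero generators of $\mathfrak m$. Form the extended Rees algebra
$$\Sigma=S[t,\mathfrak mt^{-1}]\subset S[t^{\pm1}],\qquad u_i=a_i/t.$$
We have $\Sigma[1/t]=S[t^{\pm1}]$. Also $\Sigma/t\Sigma=\operatorname{gr}_{\mathfrak m}S$ is a polynomial ring in two variables over $\kappa$. Thus $\Sigma$ is regular, and it is factorial by Nagata's criterion. Put
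$$\Sigma_1=J(\Sigma;u),\qquad S'=\Sigma_1^\flat.$$

Let $Y$ be the blowup of $\operatorname{Spec}S$ at $\mathfrak m$. Let $E\cong\mathbb P^1_\kappa$ be its exceptional curve, and put $\mathcal O(1)=\mathfrak m\mathcal O_Y$. The identities
$$\Sigma[1/u_i]=S[\mathfrak m/a_i][u_i^{\pm1}]$$
identify $U=\bigcup D(u_i)$ with the $\mathbb G_m$-torsor $\operatorname{Spec}_Y\bigoplus_{j\in\mathbb Z}\mathcal O(j)$. We obtain smooth morphisms
$$\operatorname{Spec}\Sigma_1\longrightarrow U\longrightarrow Y.$$

**The extension is good.** By Lemma 6.1, it suffices to treat $S\subset\Sigma_1$. Blowing up a point of a regular surface preserves normal crossings: in a standard chart, $x^\alpha y^\beta$ becomes $x^{\alpha+\beta}(y/x)^\beta$. So normal crossings are preserved in $\Sigma_1$.

Let $d$ be squarefree with normal crossings. Put $D=\operatorname{Spec}(S/dS)$, and let $Z\subset Y$ be its reduced inverse image. Suppose that $L\in\operatorname{Pic}D$ becomes trivial over $\Sigma_1/d\Sigma_1$.

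By (J3), the pullback of $L$ to $U\times_YZ$ has a generator. Write it as a finite sum
$$\sum_js_j,\qquad s_j\in\Gamma(Z,L\otimes\mathcal O(j)).$$
A unit in a Laurent polynomial ring over a field is a monomial. Thus exactly one $s_j$ is nonzero at each point of $Z$. The nonvanishing loci $Z_j$ of the $s_j$ are disjoint open sets covering $Z$, and $L\otimes\mathcal O(j)$ is trivial on $Z_j$.

If $d\notin\mathfrak m$, then $Z\cong D$ and $\mathcal O(1)$ is trivial on $Z$. Hence $L$ is trivial.

Suppose $d\in\mathfrak m$. The connected curve $E$ lies in one $Z_j$. On $E$, the pullback of $L$ is trivial and $\mathcal O(1)$ has degree one, so $j=0$. The other $Z_j$ miss $E$, and $\mathcal O(1)$ is trivial on them. Hence $L$ becomes trivial on $Z$.

We claim that $p:Z\to D$ satisfies $p_*\mathcal O_Z=\mathcal O_D$. Only the stalk at $\mathfrak m$ needs checking. There $D$ has one regular branch or two transverse regular branches. The scheme $Z$ consists of isomorphic copies of these branches, together with $E$. A regular function on $Z$ is constant on $E$, so its restrictions to the branches have the same value in $\kappa$. It therefore comes from $\mathcal O_{D,\mathfrak m}$. In the two-branch case, this uses
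$$S_{\mathfrak m}/(xy)=S_{\mathfrak m}/(x)\times_\kappa S_{\mathfrak m}/(y).$$
This proves the claim.

By the projection formula, a generator of $p^*L$ comes from a section of $L$. That section vanishes nowhere, because $p$ is onto. Thus $L$ is trivial, and $S\subset S'$ is good.

**The length decreases.** Let $\nu\ge1$ be maximal with $I\subset\mathfrak m^\nu$, and write $I\mathcal O_Y=\mathfrak m^\nu\mathcal I'$. The sheaf $\mathcal O_Y/\mathcal I'$ is supported at finitely many closed points $y$, each with a two-dimensional local ring. We use the classical inequality
$$\sum_y\operatorname{length}(\mathcal O_{Y,y}/\mathcal I'_y)<\operatorname{length}(S/I);\tag{4}$$
see [St, Resolution of Surfaces, "Quadratic transformations"].

To recall its proof, the sheaf $I\mathcal O_Y$ is globally generated, $H^1(Y,\mathcal O_Y)=0$, and coherent cohomology on $Y$ vanishes in degree two. Thus $H^1(Y,I\mathcal O_Y)=0$. Since $\Gamma(Y,\mathcal O(\nu))=\mathfrak m^\nu$, the module $\mathfrak m^\nu/I$ maps onto $\Gamma(Y,\mathcal O(\nu)/I\mathcal O_Y)$. This gives (4).

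In $S'$ the $u_i$ generate the unit ideal, so $\mathfrak mS'=tS'$. Hence
$$IS'=t^\nu I',\qquad I'=\mathcal I'S'.$$
The fibre of $\operatorname{Spec}\Sigma_1\to Y$ over one of the points $y$ is the spectrum of a polynomial ring over $\kappa(y)[u^{\pm1}]$. It is therefore defined by a prime ideal, which has height two by flatness. By Lemma 6.1, this ideal extends to a height-two prime $\mathfrak Q_y$ of $S'$. That prime is maximal.

Consequently the $\mathfrak Q_y$ are the only primes containing $I'$. Each map $\mathcal O_{Y,y}\to S'_{\mathfrak Q_y}$ is flat, and the maximal ideal of the source generates that of the target. Base change along it preserves lengths. So $\operatorname{length}(S'/I')$ equals the left side of (4). Induction applied to $(S',I')$ finishes the proof. ∎

### 6.4. The union

Start with $S_0=S^\flat$. By Lemma 6.2 and a diagonal enumeration, form good extensions
$$S_0\subset S_1\subset\cdots$$
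of dimension at most two, such that every ideal at every stage becomes principal at a later stage.

The union $R$ is a countable Bézout domain. A finite strict chain of primes in $R$ stays strict after contraction to a sufficiently large $S_j$, so $\dim R\le2$. Any trivialization of a line bundle over $R/dR$ is defined at a finite stage. Hence the asserted maps of Picard groups are injective. This proves Theorem E. ∎

## 7. Proof of Theorem D

### Part (1)

We use Scheiderer's theorem [Sc]: on a spectral space of Krull dimension at most $q$, every abelian sheaf has zero cohomology in degrees greater than $q$.

Let $C$ be a ring of dimension at most one, and let $\iota:Z\to X=\operatorname{Spec}C$ be a closed immersion. The map $\mathcal O_X^\times\to\iota_*\mathcal O_Z^\times$ is onto on stalks. Its kernel has zero second cohomology. Thus $\operatorname{Pic}X\to\operatorname{Pic}Z$ is onto.

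Now let $R$ be a Bézout domain of dimension at most two. A finitely presented module is the direct sum of a free module and a torsion module $T$. Let $T$ have type $(d_1,\dots,d_n)$, with $d_n\ne0$. Put $e_i=d_{i+1}/d_i$ for $0\le i<n$.

If $L_j$ is an invertible $R/d_jR$-module for each $j$, then $\bigoplus L_j$ has the same type as $T$, and
$$\lambda_i\Bigl(\bigoplus_jL_j\Bigr)=\prod_{j>i}[L_j/e_iL_j].$$
Each map $\operatorname{Pic}(R/d_{i+1}R)\to\operatorname{Pic}(R/e_iR)$ is onto. We can therefore choose $L_n,L_{n-1},\dots,L_1$ successively so that these products equal $\lambda_i(T)$. By Theorem B, $T\cong\bigoplus L_j$, and each $L_j$ has two generators.

### Part (2)

Apply Theorem E to $S=k[x,y]$, obtaining $R$. Let $f\in k[x]$ be squarefree of degree at least two, and let $g\in k[x]$ be coprime to $f$. Consider
$$A=\begin{pmatrix}y&g\\0&y-f\end{pmatrix},\qquad d=\det A=y(y-f).$$
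The entries generate the unit ideal, and $d$ has normal crossings. Modulo $d$, the columns of $A$ generate an invertible direct summand $L$ of $(S/dS)^2$. Its pullback to $R/dR$ represents $\ell_1(A)$.

We have $S/dS\cong k[x]\times_{k[x]/(f)}k[x]$. Patching line bundles gives
$$\operatorname{Pic}(S/dS)\cong(k[x]/(f))^\times/k^\times.$$
On the component $y=0$, the module $L$ is generated by $(g,-f)^T$. On the component $y=f$, it is generated by $(1,0)^T$. On the intersection these generators differ by $g$. Thus $L$ corresponds to the class of $g$, up to inversion. By Theorem E, $\ell_1(A)$ has the same order as that class.

Take $g=x$. Take $f=x^2+x+1$ if $\operatorname{char}k\ne3$, and $f=x^2+1$ otherwise. The class is nontrivial, so $A$ has no Smith form over $R$. Zero-dimensional rings have trivial Picard group, so $\dim R/dR\ge1$. Therefore $\dim R=2$.

### Parts (3) and (4)

If $k$ is not algebraic over a finite field, choose $c\in k^\times$ of infinite order. Countable fields of this kind exist in every characteristic. Take
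$$f=x^2-x,\qquad g=1+(c-1)x.$$
Then $L=\ell_1(A)\in\operatorname{Pic}(R/dR)$ has infinite order. By Corollary C, $A$ is not equivalent to $A^T$.

By Theorem A, for each $n$ there is an $n\times n$ matrix $A_n$ with invariant factors $1,d,\dots,d^{n-1}$ and
$$\ell_i(A_n)=L^i\qquad(1\le i<n).$$

Let $K$ be the fraction field of $R$, and put
$$\mathfrak n=zK[z]_{(z)},\qquad R^\sharp=R+\mathfrak n.$$
Every nonzero element of $R^\sharp$ is a unit times $bz^j$, with $b\in K^\times$, and with $b\in R$ if $j=0$. Of two such elements with different exponents, the one with the smaller exponent divides the other. Two with the same exponent generate a principal ideal, because $R$ is Bézout. So $R^\sharp$ is a Bézout domain.

Every nonzero prime of $R^\sharp$ contains $\mathfrak n$, and $R^\sharp/\mathfrak n=R$. Hence $\dim R^\sharp=3$. Also $d\mathfrak n=\mathfrak n$, so $R^\sharp/dR^\sharp=R/dR$.

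Let $M$ be the cokernel of $zA_n$ over $R^\sharp$. Then
$$M/\mathfrak nM=R^n,\qquad M/dM=(R/dR)^n,\qquad \mathfrak n^2M=0.$$
In particular, $M$ requires exactly $n$ generators. We show that it is indecomposable.

For the matrix $zA_n$, the summands defined in (1) are
$$V_i=\{\bar v\in M/dM:\ zd^{i-1}v\in zd^iM\}\qquad(1\le i<n).$$
Together with $V_0=0$ and $V_n=M/dM$, they form an increasing flag. By (2), its successive quotients have classes
$$L,\ \dots,\ L,\ L^{1-n}.$$

Suppose $M=M'\oplus M''$ with both summands nonzero. The $R$-module $M'/\mathfrak nM'$ is projective, hence free of some rank $s$. Since $\mathfrak n^2M=0$, neither summand vanishes modulo $\mathfrak n$. Thus $0<s<n$.

The formula for $V_i$ shows that the flag respects the decomposition. The successive quotients of the induced flag on $M'/dM'$ are therefore direct summands of the invertible modules $V_i/V_{i-1}$. Partition $\operatorname{Spec}(R/dR)$ into finitely many open and closed sets on which each of these summands is either zero or the whole module.

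On each piece, the free module $M'/dM'$ is filtered by exactly $s$ of the displayed line bundles. Taking determinants shows that $L^s$ or $L^{s-n}$ is trivial there. Hence $L^{s(n-s)}$ is trivial on every piece, and so is trivial globally. This contradicts the infinite order of $L$, and proves (4).

Finally, a block decomposition of $A_n$ over $R$ would decompose $M$ into two nonzero summands. This completes the proof of (3). ∎
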